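\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{From a quadratic relation to determinants for ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Mellin--Barnes-type Fredholm determinant formula of Borodin, Corwin and Sasamoto for the asymmetric simple exclusion process (ASEP) with step Bernoulli initial data. The exponentiated current satisfies a quadratic relation at neighboring sites. This relation is the two-body boundary condition of the Bethe ansatz, and it determines joint moments at coinciding sites from those at distinct sites. A contour integral for the moments can therefore be verified directly on the diagonal, where it is a term of a Fredholm expansion. An operator factorization due to Tracy and Widom completes the proof. The argument needs no dual process, no summation over particle positions and no residue expansion over partitions.
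\end{abstract}

\maketitle

\section{Introduction}

The asymmetric simple exclusion process (ASEP) is a standard model of driven transport and of interface growth in one dimension. Much of what is known about its fluctuations rests on exact formulas for the current, beginning with those of Tracy and Widom \cite{TW1,TW2,TW3,TW4}. Borodin, Corwin and Sasamoto \cite{BCS} expressed a deformed Laplace transform of the current as a Fredholm determinant which is well suited to asymptotic analysis. This article gives a short proof of their theorem, starting from the jump rates.

Fix $0<p<q$ with $p+q=1$, and put $\tau=p/q$. In ASEP each particle on $\Z$ jumps one step to the right at rate $p$ and one step to the left at rate $q$, provided that the target site is empty. Let $\eta_x(t)\in\{0,1\}$ be the occupation variables, and set
\[
N_x(t)=\sum_{y\le x}\eta_y(t),\qquad Q_x(t)=\tau^{N_x(t)}.
\]
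We use \emph{step Bernoulli} initial data: the sites $x\le0$ are empty, and the sites $x\ge1$ are occupied independently with probability $\rho\in(0,1]$. Put $\theta=\rho/(1-\rho)$. \emph{Step} initial data is the case $\rho=1$, $\theta=\infty$. For $x\in\Z$ and $t\ge0$ define
\begin{align*}
F_x(z)&=\exp\Big[-\frac{(q-p)^2\,z\,t}{(1+z)(p+qz)}\Big]\Big(\frac{1+z}{1+z/\tau}\Big)^{x}\frac1{1-z/(\tau\theta)},\\
g_x(z)&=\exp\Big[\frac{(q-p)\,\tau\,t}{z+\tau}\Big]\Big(\frac{\tau}{z+\tau}\Big)^{x}\frac1{(z/(\tau\theta);\tau)_\infty}.
\end{align*}
Then $F_x(0)=1$ and $F_x(z)=g_x(z)/g_x(\tau z)$. Let $\gamma$ be a circle around $-\tau$, so small that the closed disc it bounds avoids $-1$, the ray $[0,\infty)$, and its own image under multiplication by $\tau$.

The probabilistic part of the proof is the following formula. It is essential that the sites may coincide.

\begin{theorem}\label{thm:mom}
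For all $t\ge0$, $k\ge1$ and integers $x_1\le\dots\le x_k$,
\begin{equation}\label{eq:mom}
\E\Big[\prod_{i=1}^k\big(Q_{x_i}(t)-\tau^{i-1}\big)\Big]
=\frac{\tau^{k(k-1)/2}}{(2\pi\iota)^k}\int_\gamma\!\cdots\!\int_\gamma\
\prod_{A<B}\frac{z_A-z_B}{z_A-\tau z_B}\prod_{i=1}^kF_{x_i}(z_i)\frac{dz_i}{z_i}.
\end{equation}
\end{theorem}

For $R\ge\frac12$ and $d>0$, let $D_{R,d}$ be the polygonal path through $R-\iota\infty$, $R-\iota d$, $\frac12-\iota d$, $\frac12+\iota d$, $R+\iota d$, $R+\iota\infty$, in this order. The main result is \cite[Theorem 5.3]{BCS}; its case $\rho=1$ is \cite[Theorem 1.3]{BCS}.

\begin{theorem}\label{thm:main}
Fix $x\in\Z$ and $t\ge0$. Let $C$ be a contour with $0,-\tau$ inside and $-1,\tau\theta$ outside. Assume that for all $s$ on or to the right of $D_{R,d}$,
\begin{equation}\label{eq:adm}
\tau^sC\cap C=\emptyset\quad\text{and}\quad 1/g_x\text{ is holomorphic on }\tau^sC.
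\end{equation}
Then for all $\zeta\in\C\setminus\R_+$,
\begin{equation}\label{eq:main}
\E\Big[\frac1{(\zeta\tau^{N_x(t)};\tau)_\infty}\Big]=\det(I+K_\zeta)_C,
\end{equation}
where
\[
K_\zeta(w,w')=\frac1{2\pi\iota}\int_{D_{R,d}}\Gamma(-s)\Gamma(1+s)(-\zeta)^s\,\frac{g_x(w)}{g_x(\tau^sw)}\,\frac{ds}{w'-\tau^sw}.
\]
\end{theorem}

Remark \ref{rem:contours} exhibits such contours and shows that \eqref{eq:adm} covers those of \cite{BCS}. Along the way we also recover the nested contour moment formula \cite[Theorems 1.2 and 4.20]{BCS} and the Cauchy-type determinant \cite[Theorem 5.5]{BCS}.

The proof in \cite{BCS} has three stages. It first uses Sch\"utz's duality \cite{Sch} to compute the joint moments of $\eta_x\tau^{N_{x-1}}$ at distinct sites. It then reaches the moments of $Q_x$ by summing over those sites, as in \cite{IS}, with the help of the combinatorial identity \cite[(1.7)]{TW1}. Finally it expands nested contour integrals into residues indexed by partitions, as in \cite[Proposition 3.2.1]{BC}. The second stage is there because the dual particles cannot coincide; see \cite[Section 4.4]{BCS}.

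The same restriction appears in later work on duality. Borodin and Corwin \cite[Section 2]{BCdyn} use the product in \eqref{eq:mom} as a duality function and prove \eqref{eq:mom} for step initial data at distinct sites. The half-line formulas of \cite{BaC} are also for distinct sites. Formulas which allow coinciding sites have been obtained through vertex models, using symmetric rational functions \cite{BP,AB} or an induction on the domain \cite{BK}. To reach ASEP from these one takes a continuous time limit.

Our contribution is a direct treatment of coinciding sites. It rests on the identity
\begin{equation}\label{eq:quad}
(Q_x-Q_{x-1})(Q_x-\tau Q_{x-1})=0,
\end{equation}
which merely says that $\eta_x\in\{0,1\}$. An equivalent identity is used in the proof of \cite[Proposition 4.7]{BCS} to remove terms with coinciding sites. We keep these terms and use \eqref{eq:quad} to determine them, by a contraction estimate in a weighted supremum norm (Proposition \ref{prop:uniq}). This makes both the duality theorem and the second stage unnecessary.

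The other ideas are borrowed, and their proofs are included. Equation \eqref{eq:gartner} is G\"artner's \cite{G}. The form of the integrand, the antisymmetry argument and the outward expansion of contours in Section \ref{sec:ansatz} come from \cite[Section 4.3]{BCS}. In place of the third stage we use the factorization of Tracy and Widom \cite[Section II]{TW3}; the kernels $U$ and $V$ of Section \ref{sec:MB} are their $K_1$ and $K_2$, adapted to general $\rho$.

\subsection{Outline}
Section \ref{sec:2} proves Theorem \ref{thm:mom}, and Section \ref{sec:3} deduces Theorem \ref{thm:main}. The remaining theorem in the introduction of \cite{BCS} concerns $q$-TASEP and is independent of these. Its original proof is already short. We condense it in Appendix \ref{app} and claim no improvement there.

\subsection{Notations}
We write $\iota=\sqrt{-1}$, $\R_+=[0,\infty)$ and $(a;\tau)_n=\prod_{j=0}^{n-1}(1-a\tau^j)$ for $n\le\infty$. Powers of $-\zeta$ use the principal branch, and $e_1,\dots,e_k$ is the standard basis of $\Z^k$. Closed contours are smooth, simple and positively oriented. Integral operators on a contour $C$ act with respect to $dw/(2\pi\iota)$, and
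\[
\det(I+K)_C=\sum_{k\ge0}\frac1{k!\,(2\pi\iota)^k}\int_C\!\cdots\!\int_C\det\big[K(w_i,w_j)\big]_{i,j=1}^k\,dw_1\cdots dw_k.
\]
By Hadamard's inequality this series converges uniformly over uniformly bounded kernels. Smooth kernels are trace class. For them the determinant is multiplicative, and $\det(I-\zeta K)=\exp(-\sum_{n\ge1}\zeta^n\operatorname{tr}(K^n)/n)$ for small $\zeta$; see \cite[Chapters 3 and 5]{Sim}.

\section{Local relations and the contour integral ansatz}\label{sec:2}

\subsection{Local relations}
Let $W^k=\{\vec x\in\Z^k:x_1\le\dots\le x_k\}$ and $\langle\vec x\rangle=x_1+\dots+x_k$. Put $\Delta f(x)=pf(x-1)+qf(x+1)-f(x)$, and let $\Delta_i$ denote $\Delta$ acting on $x_i$. Write $L$ for the generator of ASEP. For a configuration with finitely many particles to the left of the origin, set
\[
H(\vec x)=\prod_{i=1}^k\big(Q_{x_i}-\tau^{i-1}\big).
\]

\begin{lemma}\label{lem:local}
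If $x_1<\dots<x_k$, then $LH(\vec x)=\sum_i\Delta_iH(\vec x)$. If $x_i=x_{i+1}$, then
\[
H(\vec x)=(1+\tau)H(\vec x-e_i)-\tau H(\vec x-e_i-e_{i+1}).
\]
\end{lemma}

\begin{proof}
A jump across the bond $(x,x+1)$ changes only $Q_x$. A right jump multiplies it by $\tau^{-1}$ and a left jump by $\tau$. Since $p(\tau^{-1}-1)=q-p=q(1-\tau)$,
\begin{equation}\label{eq:gartner}
LQ_x=(q-p)(\eta_x-\eta_{x+1})Q_x=p(Q_{x-1}-Q_x)+q(Q_{x+1}-Q_x)=\Delta Q_x.
\end{equation}
When the $x_i$ are distinct, each jump changes at most one factor of $H$, so $L$ obeys the product rule. Both $L$ and $\Delta$ annihilate constants, and the first claim follows.

For the second, put $a=Q_{x_i-1}$, $b=Q_{x_i}$ and $c=\tau^{i-1}$. Then
\[
(b-c)(b-\tau c)-(1+\tau)(a-c)(b-\tau c)+\tau(a-c)(a-\tau c)=(b-a)(b-\tau a),
\]
which vanishes by \eqref{eq:quad}.
\end{proof}

\subsection{The system of ODEs}
Let $\xi(z)=(1+z)/(1+z/\tau)$. As $M\to\infty$, the circles $|\xi(z)|=M$ shrink to $-\tau$. By Cauchy's theorem we may take $\gamma$ to be one of them, with a fixed $M\ge3$.

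\begin{definition}
A function $u:\R_+\times W^k\to\C$ is a \emph{solution} if it is continuous in $t$ and satisfies the following conditions.
\begin{enumerate}
\item If $x_1<\dots<x_k$, then $\frac{d}{dt}u(t;\vec x)=\sum_i\Delta_iu(t;\vec x)$.
\item If $x_{i-1}<x_i=x_{i+1}$ (where $x_0=-\infty$), then
\[
u(t;\vec x)=(1+\tau)u(t;\vec x-e_i)-\tau u(t;\vec x-e_i-e_{i+1}).
\]
\item For each $T$, the quantity $M^{-\langle\vec x\rangle}|u(t;\vec x)|$ is bounded on $[0,T]\times W^k$.
\end{enumerate}
\end{definition}

Conditions (1) and (2) involve only points of $W^k$.

\begin{proposition}\label{prop:uniq}
A solution is determined on all of $W^k$ by its values at $t=0$.
\end{proposition}

\begin{proof}
By linearity assume $u(0;\cdot)=0$. The function $S(t)=\sup_{\vec x}M^{-\langle\vec x\rangle}|u(t;\vec x)|$ is measurable, and locally bounded by (3). If $\vec x$ has two equal coordinates, apply (2) at the least $i$ with $x_i=x_{i+1}$ to get
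\[
M^{-\langle\vec x\rangle}|u(t;\vec x)|\le\Big(\frac2M+\frac1{M^2}\Big)S(t)\le\frac79\,S(t).
\]
So the supremum may be taken over strictly increasing $\vec x$. Integrating (1) at these points gives $S(t)\le k(M+1)\int_0^tS(r)\,dr$, and Gronwall's inequality yields $S\equiv0$.
\end{proof}

\begin{proposition}\label{prop:exp}
The left side of \eqref{eq:mom} is a solution.
\end{proposition}

\begin{proof}
We have $|H|\le1$, and $H(\vec x)$ changes only through jumps across at most $k$ bonds. Hence $\frac d{dt}\E H=\E LH$, and Lemma \ref{lem:local} gives (1) and (2).

For (3), note that $H(\vec x)=0$ unless $N_{x_1}(t)\ge1$. The leftmost particle starts at a positive site, and its number of left jumps is a Poisson variable $P$ of mean $qt$. By Markov's inequality,
\[
|\E H(\vec x)|\le\mathbb P(P\ge-x_1)\le M^{kx_1}\,\E\big[M^{kP}\big]\le M^{\langle\vec x\rangle}e^{M^kt}.\qedhere
\]
\end{proof}

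\subsection{The contour integral solution}\label{sec:ansatz}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
By Propositions \ref{prop:uniq} and \ref{prop:exp}, it is enough to show that the right side of \eqref{eq:mom} is a solution and that the two sides agree at $t=0$.

The exponential factor in $F_x(z)$ equals $\exp[t(p/\xi(z)+q\xi(z)-1)]$. Thus $\frac d{dt}F_x=\Delta F_x$, which gives (1). Condition (3) holds because $|\xi|=M$ on $\gamma$. For (2), write $\xi_i=\xi(z_i)$. The difference of the two sides of (2) is the integral for $\vec x-e_i-e_{i+1}$ with the extra factor
\[
\xi_i\xi_{i+1}-(1+\tau)\xi_{i+1}+\tau=\frac{\tau(\tau-1)(z_i-\tau z_{i+1})}{(\tau+z_i)(\tau+z_{i+1})}.
\]
This cancels the denominator $z_i-\tau z_{i+1}$ and leaves an integrand which is antisymmetric in $z_i,z_{i+1}$. Its integral is zero.

Now let $t=0$. If $x_1\le0$, both sides vanish: $Q_{x_1}=1$, and the integrand is holomorphic in $z_1$ inside $\gamma$. Let $x_1\ge1$. Both sides are continuous in $\rho$, so we may assume $\theta<\infty$. We claim that each side, regarded as a function $J_k(\theta)$ built from $x_1,\dots,x_k$, satisfies
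\begin{equation}\label{eq:rec}
J_k(\theta)=\Big(\frac{1+\tau\theta}{1+\theta}\Big)^{x_k}J_{k-1}(\tau\theta)-\tau^{k-1}J_{k-1}(\theta),\qquad J_0=1.
\end{equation}
This will finish the proof.

On the left side only $\eta_1,\dots,\eta_{x_k}$ matter, and a configuration of these has probability $\theta^{N_{x_k}}/(1+\theta)^{x_k}$. Multiplying by $Q_{x_k}$ replaces $\theta$ by $\tau\theta$ in the numerator. Splitting the last factor $Q_{x_k}-\tau^{k-1}$ therefore gives \eqref{eq:rec}.

On the right side the integrand is $O(z_k^{-2})$ at infinity. The $z_k$ integral is thus minus the sum of the residues outside $\gamma$, which lie at $0$, $\tau\theta$ and $z_j/\tau$ for $j<k$.
\begin{itemize}
\item The pole at $0$ contributes $-\tau^{k-1}J_{k-1}(\theta)$.
\item The pole at $\tau\theta$ contributes the first term of \eqref{eq:rec}, because $\xi(\tau\theta)=(1+\tau\theta)/(1+\theta)$ and, for each $A<k$,
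\[
\frac{z_A-\tau\theta}{z_A-\tau^2\theta}\cdot\frac1{1-z_A/(\tau\theta)}=\frac{\tau^{-1}}{1-z_A/(\tau^2\theta)}.
\]
\item The residue at $z_j/\tau$ is holomorphic in $z_j$ inside $\gamma$, so it contributes zero. Indeed, $\xi(z_j)^{x_j}\xi(z_j/\tau)^{x_k}$ is regular at $-\tau$ since $x_k\ge x_j$, and each new denominator $z_A-z_j$ is cancelled by the numerator $\prod_{A<B<k}(z_A-z_B)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Nested contour moment formula}
The following consequence is not needed for Theorem \ref{thm:main}. For equal sites it is \cite[Theorem 4.20]{BCS}.

\begin{corollary}
Let $\gamma_1,\dots,\gamma_n$ be sufficiently small circles centered at $0$, with $\gamma_A$ inside $\tau\gamma_B$ for $A<B$. For $x_1\le\dots\le x_n$, the moment $\E[Q_{x_1}(t)\cdots Q_{x_n}(t)]$ equals the right side of \eqref{eq:mom} with $k=n$ and with $z_A$ integrated over $\gamma\cup\gamma_A$.
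\end{corollary}

\begin{proof}
Omit $\gamma_1,\dots,\gamma_m$ from the contours. We show by induction on $n-m$ that the result is $\E[H(x_1,\dots,x_m)\,Q_{x_{m+1}}\cdots Q_{x_n}]$. The case $m=n$ is Theorem \ref{thm:mom}. For $m<n$, split the $z_{m+1}$ contour into $\gamma$ and $\gamma_{m+1}$. The only pole inside $\gamma_{m+1}$ is $0$. It contributes $\tau^{n-1}\tau^{-(n-m-1)}=\tau^m$ times the same expression with $x_{m+1}$ deleted. The two pieces match the decomposition $Q_{x_{m+1}}=(Q_{x_{m+1}}-\tau^m)+\tau^m$.
\end{proof}

\section{From contour integrals to Fredholm determinants}\label{sec:3}

Fix $x$ and $t$, and abbreviate $F=F_x$, $g=g_x$ and $Q=Q_x(t)$. Define the kernels
\[
U(w,w')=\frac{F(\tau w)}{w'-\tau w},\qquad V(w,w')=\frac{F(w')}{w'-\tau w}.
\]

\subsection{Cauchy-type determinant}

\begin{proposition}\label{prop:cauchy}
For all $\zeta\in\C$ we have $\E\big[(\zeta;\tau)_\infty/(\zeta Q;\tau)_\infty\big]=\det(I+\zeta V)_\gamma$.
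\end{proposition}

\begin{proof}
We use two classical identities, the second being Cauchy's determinant:
\begin{gather*}
\sum_{\sigma\in S_k}\prod_{A<B}\frac{z_{\sigma(B)}-\tau z_{\sigma(A)}}{z_{\sigma(B)}-z_{\sigma(A)}}=\frac{(\tau;\tau)_k}{(1-\tau)^k},\\
\det\Big[\frac1{z_j-\tau z_i}\Big]_{i,j=1}^k=\frac{\tau^{k(k-1)/2}}{(1-\tau)^k\,z_1\cdots z_k}\prod_{i\ne j}\frac{z_i-z_j}{z_i-\tau z_j}.
\end{gather*}
The first is \cite[III, (1.4)]{M}. Its left side is an antisymmetric polynomial of degree $k(k-1)/2$ divided by the Vandermonde determinant, hence a constant. Letting all $z_{i+1}/z_i\to\infty$ identifies the constant as $\sum_\sigma\tau^{\operatorname{inv}(\sigma)}=(\tau;\tau)_k/(1-\tau)^k$.

Take all $x_i=x$ in \eqref{eq:mom} and average the integrand over $S_k$. The two identities give
\[
\frac1{(\tau;\tau)_k}\,\E\Big[\prod_{i=1}^k(Q-\tau^{i-1})\Big]=\frac1{k!\,(2\pi\iota)^k}\int_\gamma\!\cdots\!\int_\gamma\det\big[V(z_i,z_j)\big]_{i,j=1}^k\,dz_1\cdots dz_k.
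\]
The product on the left equals $Q^k(Q^{-1};\tau)_k$ and is at most $1$ in modulus. For $|\zeta|<1$, multiply by $\zeta^k$ and sum over $k$ inside the expectation. The $\tau$-binomial theorem \cite[Theorem 10.2.1]{AAR},
\[
\sum_{k\ge0}\frac{(a;\tau)_k}{(\tau;\tau)_k}\,y^k=\frac{(ay;\tau)_\infty}{(y;\tau)_\infty}\qquad(|y|<1),
\]
with $a=Q^{-1}$ and $y=\zeta Q$, gives the claim. It extends to all $\zeta$ because both sides are entire; the ratio in the expectation is the finite product $(\zeta;\tau)_{N_x(t)}$, which is bounded by $(-|\zeta|;\tau)_\infty$.
\end{proof}

\subsection{Mellin--Barnes-type determinant}\label{sec:MB}

\begin{proposition}\label{prop:series}
Let $C$ be a contour with $0$, $-\tau$ and $\tau C$ inside, and with $-1$ and $\tau\theta$ outside. For all sufficiently small $\zeta$,
\begin{equation}\label{eq:series}
\E\Big[\frac1{(\zeta Q;\tau)_\infty}\Big]=\det(I+\widehat K_\zeta)_C,\qquad
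\widehat K_\zeta(w,w')=\sum_{n\ge1}\zeta^n\,\frac{F(w)F(\tau w)\cdots F(\tau^{n-1}w)}{w'-\tau^nw}.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the closed region bounded by $C$, and take $\gamma$ inside $C$. Since $\tau G\subset G$, the points $-\tau^{-j}$ and $\tau^{1-j}\theta$, $j\ge0$, all lie outside $G$. So $F(\tau w)$ is holomorphic on $G$, and $F(w)$ is holomorphic on $G\setminus\{-\tau\}$. We compute $\det(I+\zeta(V-U))_C$ in two ways.

First, the kernel $V-U$ has no pole at $w'=\tau w$, so it is holomorphic on $(G\setminus\{-\tau\})^2$. In each term of the Fredholm series we may therefore shrink $C$ to $\gamma$. Expand $\det[(V-U)(w_i,w_j)]$ by linearity in the columns. Inside $\gamma$, the kernel $U$ is holomorphic in both variables and $V$ is holomorphic in the first. A term whose $j$th column comes from $U$ is thus holomorphic in $w_j$ and integrates to zero. Hence
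\begin{equation}\label{eq:first}
\det\big(I+\zeta(V-U)\big)_C=\det(I+\zeta V)_\gamma.
\end{equation}

Second, on $C$, Cauchy's formula gives $(U\phi)(w)=F(\tau w)\phi(\tau w)$ for $\phi$ holomorphic on $G$. For $w'\in C$ this applies repeatedly to $U(\cdot,w')$ and $V(\cdot,w')$, so
\[
U^n(w,w')=\frac{F(\tau w)\cdots F(\tau^nw)}{w'-\tau^nw},\qquad
(U^{n-1}V)(w,w')=\frac{F(\tau w)\cdots F(\tau^{n-1}w)\,F(w')}{w'-\tau^nw}.
\]
The residue at $w=0$ gives $\operatorname{tr}(U^n)=1/(1-\tau^n)$. Thus for small $\zeta$,
\[
\det(I-\zeta U)_C=\exp\Big(-\sum_{n\ge1}\frac{\zeta^n}{n(1-\tau^n)}\Big)=(\zeta;\tau)_\infty.
\]
Now take determinants in the factorization
\[
I+\zeta(V-U)=(I-\zeta U)\Big(I+\sum_{n\ge1}\zeta^nU^{n-1}V\Big).
\]
The last sum differs from $\widehat K_\zeta$ only in carrying $F(w')$ instead of $F(w)$, and this does not change any term of the Fredholm series. Hence
\begin{equation}\label{eq:second}
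\det\big(I+\zeta(V-U)\big)_C=(\zeta;\tau)_\infty\det(I+\widehat K_\zeta)_C.
\end{equation}
Comparing \eqref{eq:first} and \eqref{eq:second} with Proposition \ref{prop:cauchy} proves \eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:adm} with $s=1$, the curves $C$ and $\tau C$ are disjoint. Both surround $0$, so $\tau C$ lies inside $C$ and Proposition \ref{prop:series} applies. Put
\[
h(s)=\frac{g(w)}{g(\tau^sw)\,(w'-\tau^sw)}.
\]
Since $F(z)=g(z)/g(\tau z)$, we have $\widehat K_\zeta(w,w')=\sum_{n\ge1}\zeta^nh(n)$.

Let $\Omega$ be the compact set consisting of $0$ and of the points $\tau^s$ with $s$ on or to the right of $D_{R,d}$. By \eqref{eq:adm}, $h$ is holomorphic for these $s$. It is also bounded uniformly in $s,w,w'$, being a continuous function of $(\tau^s,w,w')\in\Omega\times C\times C$.

We have $\Gamma(-s)\Gamma(1+s)=-\pi/\sin(\pi s)$. On vertical lines the integrand of $K_\zeta$ therefore decays like $e^{-(\pi-|\arg(-\zeta)|)|\operatorname{Im}s|}$. So $K_\zeta$ is holomorphic in $\zeta\in\C\setminus\R_+$ and locally bounded, uniformly in $w,w'$, and the right side of \eqref{eq:main} is holomorphic there. The left side is too, since $1/(\zeta Q;\tau)_\infty$ is locally bounded in $\zeta$, uniformly in $Q\in[0,1]$.

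For $|\zeta|<1$, move $D_{R,d}$ to the line $\operatorname{Re}s=m+\frac12$, where $m>R$ is an integer. The poles crossed contribute $\sum_{n=1}^m\zeta^nh(n)$, and the remaining integral tends to zero as $m\to\infty$. Thus $K_\zeta=\widehat K_\zeta$, and \eqref{eq:series} gives \eqref{eq:main} for small $\zeta\notin\R_+$. The identity theorem extends it to $\C\setminus\R_+$.
\end{proof}

\begin{remark}\label{rem:contours}
The only possible singularity of $1/g$ is $-\tau$. Let $C$ be the circle with diameter $[-r,\varepsilon]$, where $\tau<r<\tau^{1/2}$ and $0<\varepsilon<\tau\theta$. Then \eqref{eq:adm} holds for real $s\ge\frac12$, and by compactness it holds as required once $R$ is large and $d$ is small.

In \cite[Theorem 5.3]{BCS} the conditions are displayed only for $s\in D_{R,d}$, with $R$ large and $d$ small. This implies our hypothesis. Indeed, $\Omega$ is the disc of radius $\tau^R$ with a thin sector attached along the positive axis, and $\partial\Omega\subset\{\tau^s:s\in D_{R,d}\}$. The sets $\{w'/w:w,w'\in C\}$ and $\{-\tau/w:w\in C\}$ are connected. The first contains $1\notin\Omega$. The second contains a negative number, which lies outside $\Omega$ for large $R$. So if either set misses $\partial\Omega$, it misses $\Omega$.
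\end{remark}

\appendix
\section{The moment formula for $q$-TASEP}\label{app}

Here $q\in(0,1)$ is a new parameter. Particles start at $x_n(0)=-n$ for $n\ge1$. Particle $n$ jumps one step to the right at rate $a_n(1-q^{x_{n-1}-x_n-1})$, where $a_n>0$ and $x_0=\infty$. The following is \cite[Corollary 2.12]{BCS}, which contains \cite[Theorem 1.1]{BCS}.

\begin{proposition}
For $n_1\ge\dots\ge n_k\ge1$,
\[
\E\Big[\prod_{j=1}^kq^{x_{n_j}(t)+n_j}\Big]=\frac{(-1)^kq^{k(k-1)/2}}{(2\pi\iota)^k}\int\!\cdots\!\int\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}\prod_{j=1}^k\Big(e^{(q-1)tz_j}\prod_{m=1}^{n_j}\frac{a_m}{a_m-z_j}\Big)\frac{dz_j}{z_j},
\]
where the $z_A$ contour encloses $a_1,\dots,a_{n_1}$ and $q$ times the $z_B$ contour for each $B>A$, but not $0$.
\end{proposition}

\begin{proof}
Put $X_n=q^{x_n+n}$ and $X_0=0$. At rate $a_n(1-X_{n-1}/X_n)$, the variable $X_n$ is multiplied by $q$. So the left side $u(\vec n)$, extended by zero to $n_k=0$, solves the finite linear system
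\[
\frac d{dt}u(\vec n)=\sum a_{n_l}(1-q^m)\big(u(\vec n-e_l)-u(\vec n)\big),\qquad u(\vec n)\big|_{t=0}=1\qquad(n_k\ge1).
\]
The sum is over maximal blocks of equal coordinates of $\vec n$; a block has size $m$ and last index $l$.

The integral solves the same system. If $n_k=0$, it vanishes because the $z_k$ contour encloses no pole. At $t=0$ it equals $1$: expanding $z_1,\dots,z_k$ to infinity in turn, $z_j$ meets only the pole at $0$, which yields $-q^{j-k}$. Differentiation in $t$ inserts the factor $(q-1)\sum_jz_j$. If $n_j=n_{j+1}$, inserting $z_j-qz_{j+1}$ gives zero, since the two contours can then be made equal and the integrand is antisymmetric. So a block contributes $(q^m-1)z_l$. Finally, inserting $z_l$ turns the integral $u(\vec n)$ into $a_{n_l}(u(\vec n)-u(\vec n-e_l))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A. Aggarwal and A. Borodin, Phase transitions in the ASEP and stochastic six-vertex model, \emph{Ann. Probab.} \textbf{47} (2019), 613--689.

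\bibitem{AAR} G. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge Univ. Press, 1999.

\bibitem{BaC} G. Barraquand and I. Corwin, Markov duality and Bethe ansatz formula for half-line open ASEP, arXiv:2212.07349.

\bibitem{BC} A. Borodin and I. Corwin, Macdonald processes, \emph{Probab. Theory Related Fields} \textbf{158} (2014), 225--400.

\bibitem{BCdyn} A. Borodin and I. Corwin, Dynamic ASEP, duality and continuous $q^{-1}$-Hermite polynomials, arXiv:1705.01980.

\bibitem{BCS} A. Borodin, I. Corwin and T. Sasamoto, From duality to determinants for $q$-TASEP and ASEP, \emph{Ann. Probab.} \textbf{42} (2014), 2314--2382.

\bibitem{BP} A. Borodin and L. Petrov, Higher spin six vertex model and symmetric rational functions, arXiv:1601.05770.

\bibitem{BK} A. Bufetov and S. Korotkikh, Observables of stochastic colored vertex models and local relation, arXiv:2011.11426.

\bibitem{G} J. G\"artner, Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes, \emph{Stochastic Process. Appl.} \textbf{27} (1988), 233--260.

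\bibitem{IS} T. Imamura and T. Sasamoto, Current moments of 1D ASEP by duality, \emph{J. Stat. Phys.} \textbf{142} (2011), 919--930.

\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{Sch} G. M. Sch\"utz, Duality relations for asymmetric exclusion processes, \emph{J. Stat. Phys.} \textbf{86} (1997), 1265--1287.

\bibitem{Sim} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{TW1} C. A. Tracy and H. Widom, Integral formulas for the asymmetric simple exclusion process, \emph{Comm. Math. Phys.} \textbf{279} (2008), 815--844; erratum \textbf{304} (2011), 875--878.

\bibitem{TW2} C. A. Tracy and H. Widom, A Fredholm determinant representation in ASEP, \emph{J. Stat. Phys.} \textbf{132} (2008), 291--300.

\bibitem{TW3} C. A. Tracy and H. Widom, Asymptotics in ASEP with step initial condition, \emph{Comm. Math. Phys.} \textbf{290} (2009), 129--154.

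\bibitem{TW4} C. A. Tracy and H. Widom, On ASEP with step Bernoulli initial condition, \emph{J. Stat. Phys.} \textbf{137} (2009), 825--838.

\end{thebibliography}

\end{document}
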